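\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{example2}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\er{\mathbb R}
\def\ce{\mathbb C}
\def\ef{\mathbb F}
\def\en{\mathbb N}
\def\es{\mathcal S}
\def\ep{\varepsilon}
\def\f{\boldsymbol{f}}
\def\g{\boldsymbol{g}}
\def\h{\boldsymbol{h}}
\def\ov{\overline}
\def\Ch{\operatorname{Ch}}
\def\di{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\numberwithin{equation}{section}

\title[Vector simpliciality without constants]{Simpliciality of vector-valued function spaces without constants}
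\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniqueness of boundary representing measures for an arbitrary subspace $H\subset C(K,E)$ separating points. Kalenda and Spurn\'y proved that vector simpliciality and four other conditions are equivalent if $H$ contains all constant functions. We drop this assumption and determine exactly which spaces satisfy all five conditions. The constants are replaced by an identity for the norms of evaluations and by a regularity property of the associated scalar space, and both are necessary. For metrizable $K$ the equivalence holds whenever the identity is satisfied and the norm of the evaluation is continuous on $K$. We also characterize, for all $K$, $E$ and $H$, the absence of boundary measures annihilating the $H$-affine functions. The passage from weak to vector simpliciality turns out to be governed by complex strict convexity of $E^*$. Finally, we characterize vector simpliciality of spaces containing at least one nonzero constant.
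\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space $A\subset C(K,\er)$ which contains constants and separates points is simplicial if every point of $K$ has only one maximal representing measure. A basic theorem of Choquet theory turns this pointwise property into a global one: $A$ is simplicial exactly when no nonzero boundary measure annihilates the space $A_c(A)$ of continuous $A$-affine functions. We refer to \cite{alfsen,lmns} for the real theory and to \cite{hustad,fuhr-phelps} for the complex one. Kalenda and Spurn\'y \cite{KS-scalar} showed that the classical characterizations of simpliciality cease to be equivalent when constants are absent.

For subspaces $H\subset C(K,E)$, where $E$ is a Banach space, boundary representing measures were constructed by Saab \cite{saab-aeq,saab-canad} and by Saab and Talagrand \cite{saab-tal}. Batty \cite{batty} obtained them from an ordering of measures, and his methods were developed in \cite{KS-transfer}. Uniqueness was studied by Kalenda and Spurn\'y in \cite{KS}. They introduced vector and weak simpliciality, together with two spaces $A_c^v(H)$ and $A_c^w(H)$ of $H$-affine functions. Their main characterization \cite[Theorem 9.2]{KS}, recalled below as Theorem~\ref{T:KS}, is the equivalence of five conditions for spaces containing all constant functions. Their examples show that the equivalence fails in general, and they note in \cite[Remark 6.4]{KS} that the precise relation between the two kinds of simpliciality is unclear.

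Here we find the general form of that theorem. Our main result, Theorem~\ref{T:main}, says that the five conditions hold simultaneously if and only if one of them holds, $H$ is \emph{balanced} and the associated scalar space $H_w$ is \emph{regular}. The first property is an identity between norms of evaluations. The second one essentially says that sweeping a point to the boundary does not increase its norm. Both are immediate if $H$ contains constants. Corollary~\ref{C:continuous} gives a directly verifiable case, in which the norm of the evaluation is continuous on $K$. No metrizability or separability is assumed in the main results.

The proof in \cite{KS} uses the dilation operator of a scalar simplicial space with constants, which is not available here. We construct a dilation directly for vector measures and prove by the Krein--\v{S}mulian theorem that its kernel is weak$^*$ closed.

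Let us describe the individual sections. Section~\ref{s:prel} fixes the notation and lists the results we quote. In Section~\ref{s:bal} we compare weak and vector simpliciality for balanced spaces. The outcome depends on complex strict convexity of $E^*$ and it sharpens Theorem~\ref{T:KS} even in the presence of constants. In Section~\ref{s:order} we define a preorder of measures and prove a sweeping theorem. In Section~\ref{s:annih} we decide when a nonzero boundary measure annihilates $A_c^v(H)$. Section~\ref{s:main} contains the main theorem and its consequences. The examples in Section~\ref{s:ex} show that none of our conditions is redundant, and Section~\ref{s:over} is a summary.

\section{Function spaces -- notation and known facts}\label{s:prel}

We use the terminology of \cite{KS}. Let $K$ be a compact Hausdorff space and $E\ne\{0\}$ a Banach space over $\ef\in\{\er,\ce\}$. By $H$ we always denote a nonzero linear subspace of $C(K,E)$ separating points of $K$. We identify $C(K,E)^*$ with the space $M(K,E^*)$ of regular $E^*$-valued measures of bounded variation. For $\mu\in M(K,E^*)$ and $x\in E$ we put $\mu_x(B)=\mu(B)(x)$. For $\sigma\in M(K)$ and $x^*\in E^*$ we put $(\sigma\otimes x^*)(B)=\sigma(B)x^*$. If $A\subset C(K)$, then $A\otimes E$ is the span of the functions $a\cdot x$ with $a\in A$, $x\in E$. Dual balls and sets of measures carry the weak$^*$ topology.

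Put $Z=K\times B_{E^*}$, let $\pi_1\colon Z\to K$ be the projection, and define the isometry $T\colon C(K,E)\to C(Z)$ by $T\f(t,x^*)=x^*(\f(t))$. Two scalar spaces are associated with $H$:
$$H_w=\operatorname{span}\{x^*\circ\h\setsep \h\in H,\ x^*\in E^*\},\qquad H_s=T(H)+\{a\circ\pi_1\setsep a\in H_w\}.$$
For a scalar space $A$ let $\phi_A(t)\in A^*$ be the evaluation at $t$. We abbreviate $\phi=\phi_{H_w}$. Let $\Phi(t,x^*)\in H^*$ be the functional $\h\mapsto x^*(\h(t))$ and set
$$n_w(t)=\norm{\phi(t)},\qquad n(t,x^*)=\norm{\Phi(t,x^*)}.$$
These functions are lower semicontinuous on $K$ and on $Z$, respectively.

For $\varphi\in H^*$ let $M_\varphi(H)$ consist of all $\mu\in M(K,E^*)$ with $\mu|_H=\varphi$ and $\norm\mu=\norm\varphi$. We write $M_{t,x^*}(H)=M_{\Phi(t,x^*)}(H)$ and $M_t(H)=M_{\phi(t)}(H_w)\subset M(K)$, in accordance with \cite[Proposition 4.4]{KS}. A scalar or vector measure $\mu$ on $K$ is \emph{$H$-boundary} (briefly, \emph{boundary}) if $\phi(\abs\mu)$ is maximal in the Choquet order $\prec$ on $B_{H_w^*}$. Boundary measures are preserved by sums and by absolute continuity. The Choquet boundary $\Ch_HK$ is the set of all $t$ for which $\phi(t)$ is an extreme point of $B_{H_w^*}$. If $K$ is metrizable, it is a $G_\delta$ set and boundary measures are those carried by it \cite[Observation 3.9]{KS-scalar}.

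The space $H$ is \emph{weakly simplicial}, \emph{vector simplicial} or \emph{functionally vector simplicial} if there is only one boundary measure in each of the sets $M_t(H)$, $M_{t,x^*}(H)$ or $M_\varphi(H)$, respectively. In the first two cases this measure is denoted by $\delta_t$ and $\Delta(t,x^*)$. Further,
$$\begin{aligned}
A_c^w(H)&=\Big\{\f\in C(K,E)\setsep \f(t)=\int\f\di\sigma\text{ for }t\in K,\ \sigma\in M_t(H)\Big\},\\
A_c^v(H)&=\Big\{\f\in C(K,E)\setsep x^*(\f(t))=\int\f\di\mu\text{ for }(t,x^*)\in Z,\ \mu\in M_{t,x^*}(H)\Big\}.
\end{aligned}$$
If $E=\ef$, both spaces are denoted by $A_c(H)$, and weak and vector simpliciality are both called simpliciality.

Throughout the paper the symbols $(1)$--$(5)$ refer to the following conditions.
\begin{enumerate}[$(1)$]
\item $H$ is vector simplicial.
\item $A_c^v(H)$ is vector simplicial.
\item $A_c^v(H)$ is functionally vector simplicial.
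\item $H$ is weakly simplicial and $A_c^v(H)=A_c^w(H)$.
\item No nonzero $H$-boundary measure annihilates $A_c^v(H)$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 9.2]{KS}}]\label{T:KS}
If $H$ contains all constant functions, then conditions $(1)$--$(5)$ are equivalent.
\end{thm}

We do not use this theorem. We do use the following facts, which need no constants.
\begin{enumerate}[(F1)]
\item Each $M_\varphi(H)$ contains a boundary measure (\cite{saab-tal}, \cite[Theorem 6.2]{KS}).
\item We have $H+A_c(H_w)\otimes E\subset A_c^w(H)$ and $A_c^w(H)_w=A_c(H_w)$. The spaces $H$ and $A_c^w(H)$ have the same boundary measures \cite[Propositions 7.3 and 7.4]{KS}.
\item We have $M_{t,x^*}(A_c^v(H))=M_{t,x^*}(H)$, and $(2)\Rightarrow(1)$ \cite[Lemmata 7.8 and 7.9]{KS}.
\item If $\lambda\in M_+(Z)$ and $\phi_{H_s}(\lambda)$ is maximal on $B_{H_s^*}$, then $\pi_1(\lambda)$ is $H$-boundary (\cite[Lemma 4]{saab-tal}, \cite[Theorem 5.10]{KS}).
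\item If $\lambda\in M_+(Z)$, then $T^*\lambda(B)(x)=\int_{B\times B_{E^*}}x^*(x)\di\lambda$, so $\abs{T^*\lambda}\le\pi_1(\lambda)$. Each $\mu\in M(K,E^*)$ equals $T^*\lambda$ for some $\lambda\in M_+(Z)$ carried by $K\times S_{E^*}$ with $\pi_1(\lambda)=\abs\mu$ (\cite[Propositions 3.3 and 3.4]{batty}, \cite[Proposition 3.8]{KS-transfer}).
\item Let $L$ be compact and let $A\ne\{0\}$ be a subspace of $C(L)$. Maximal measures on $B_{A^*}$ are carried by $S_{A^*}\cap S_\ef\phi_A(L)$. The image of $\Lambda\in M_+(S_\ef\times L)$ under $(\alpha,s)\mapsto\alpha\phi_A(s)$ is maximal if and only if its image under $(\alpha,s)\mapsto\phi_A(s)$ is maximal. This holds because maximality may be tested on rotation invariant functions (\cite[Lemma 4.1]{effros}; see the proof of \cite[Lemma 3.6]{KS-scalar}).
\end{enumerate}
In particular, $n_w=1$ almost everywhere with respect to each boundary measure. The implications $(3)\Rightarrow(2)$ and $(5)\Rightarrow(1)$ hold for every $H$ by the definitions.

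We also need a standard fact on integrals of positive Radon measures on a compact space. Suppose that $\int u\di\lambda=\int(\int u\di\rho)\di\Lambda(\rho)$ for all continuous $u$, where $\Lambda$ is a positive Radon measure on a compact set of positive measures. Then the formula extends to bounded semicontinuous $u$ by monotone convergence for nets, and hence to bounded universally measurable $u$ by regularity.

\section{Balanced function spaces}\label{s:bal}

Clearly $n(t,x^*)\le n_w(t)\norm{x^*}$. We call $H$ \emph{balanced} if
$$n(t,x^*)=n_w(t)\norm{x^*}\quad\text{for all }t\in K,\ x^*\in E^*.$$
This is the case if $H\supset H_w\otimes E$, in particular if $E=\ef$. It is also the case if $\{\h(t)\setsep\h\in B_H\}$ is dense in $B_E$ for every $t$, in particular if $H$ contains constants.

\begin{lemma}\label{L:point}
Let $t\in K$ and $x^*\in S_{E^*}$.
\begin{enumerate}[$(a)$]
\item If $n(t,x^*)=n_w(t)$, then $\sigma\otimes x^*\in M_{t,x^*}(H)$ for each $\sigma\in M_t(H)$.
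\item Let $\mu\in M_{t,x^*}(H)$ satisfy $\int\f\di\mu=x^*(\f(t))$ for $\f\in H_w\otimes E$. Then $n(t,x^*)=n_w(t)$ and $\abs\mu=\abs\tau$ for some $\tau\in M_t(H)$.
\item Suppose that $n(t,x^*)=n_w(t)$ and $M_{t,x^*}(H)$ contains only one boundary measure. Then so does $M_t(H)$, and $\int\f\di\mu=x^*(\f(t))$ for all $\f\in A_c^w(H)$ and $\mu\in M_{t,x^*}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: We have $\int\f\di(\sigma\otimes x^*)=\int x^*\circ\f\di\sigma$ and $\norm{\sigma\otimes x^*}=\norm\sigma$.

$(b)$: Choose $x^{**}\in S_{E^{**}}$ with $x^{**}(x^*)=1$ and put $\tau=x^{**}\circ\mu$. Then $\abs\tau\le\abs\mu$. For a bounded Borel function $u$, the number $\int u\di\tau$ is the value of $x^{**}$ at the functional $x\mapsto\int u\di\mu_x$, as one checks on simple functions. For $u\in H_w$ this functional is $u(t)x^*$, so $\int u\di\tau=u(t)$. Therefore
$$n_w(t)\le\norm\tau\le\norm\mu=n(t,x^*)\le n_w(t),$$
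and both assertions follow.

$(c)$: Let $\mu\in M_{t,x^*}(H)$. By (F1) applied to $A_c^w(H)$ and by (F2), there is an $H$-boundary measure $\mu'$ which agrees with $\mu$ on $A_c^w(H)$ and has $\norm{\mu'}\le\norm\mu$. Then $\mu'\in M_{t,x^*}(H)$. If $\sigma$ is any boundary measure in $M_t(H)$, then $\mu'=\sigma\otimes x^*$ by $(a)$ and by the uniqueness. This determines $\sigma$ and gives $\int\f\di\mu=x^*(\int\f\di\sigma)=x^*(\f(t))$ for $\f\in A_c^w(H)$.
\end{proof}

\begin{prop}\label{P:balanced}
Condition $(4)$ implies that $H$ is balanced. If $H$ is balanced, then $A_c^v(H)\subset A_c^w(H)$ and
$$(5)\Rightarrow(3)\Rightarrow(2)\Leftrightarrow(1)\Rightarrow(4).$$
\end{prop}

\begin{proof}
Under $(4)$ we have $H_w\otimes E\subset A_c^v(H)$ by (F2), so Lemma~\ref{L:point}$(b)$ shows that $H$ is balanced.

Let $H$ be balanced. The inclusion follows from Lemma~\ref{L:point}$(a)$, and then $(1)\Rightarrow(4)$ follows from Lemma~\ref{L:point}$(c)$. Thus, under $(1)$, the spaces $H$ and $A_c^v(H)$ have the same boundary measures by (F2). In view of (F3) this gives $(1)\Leftrightarrow(2)$. Since $(5)\Rightarrow(1)$, it also gives $(5)\Rightarrow(3)$.
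\end{proof}

We next decide when the last implication can be reversed. A complex space $E^*$ is \emph{complex strictly convex} if $y^*=0$ whenever $\norm{x^*}=1$ and $\norm{x^*+\zeta y^*}\le1$ for all $\abs\zeta\le1$. This notion comes from the vector-valued maximum modulus principle \cite{thorp-whitley,globevnik}.

\begin{thm}\label{T:csc}
Let $H$ be weakly simplicial and let $H_w\otimes E\subset A_c^v(H)$. Then $H$ is balanced. It is vector simplicial if and only if at least one of the following holds:
\begin{enumerate}[$(i)$]
\item $\ef=\er$;
\item $\ef=\ce$ and $E^*$ is complex strictly convex;
\item $H_w$ is dense in $L^1(\abs{\delta_t})$ for every $t\in K$.
\end{enumerate}
\end{thm}

\begin{proof}
The space is balanced by Lemma~\ref{L:point}$(b)$. Suppose that $(i)$--$(iii)$ all fail. Take $x^*\in S_{E^*}$ and $y^*\neq0$ with $\norm{x^*+\zeta y^*}\le1$ for $\abs\zeta\le1$. Take $t\in K$ and a Borel function $w$ with $\abs w\le1$ such that $w\delta_t$ is a nonzero annihilator of $H_w$. The measure $\delta_t\otimes x^*+(w\delta_t)\otimes y^*$ has variation at most $\abs{\delta_t}$ and agrees with $\delta_t\otimes x^*$ on $H$. So $M_{t,x^*}(H)$ contains two boundary measures.

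Conversely, suppose that one of $(i)$--$(iii)$ holds. Fix $t\in K$, $x^*\in S_{E^*}$ and a boundary measure $\mu\in M_{t,x^*}(H)$. We show that $\mu=\delta_t\otimes x^*$. We may assume that $c=n_w(t)>0$. The measure $\tau$ from Lemma~\ref{L:point}$(b)$ is boundary, so $\abs\mu=\abs{\delta_t}$. Write $\delta_t=chm$, where $m$ is a probability and $h$ is a Borel function with $\abs h=1$. Define operators $V,V_0\colon L^1(m)\to E^*$ by
$$Vu(x)=\frac1c\int\ov hu\di\mu_x,\qquad V_0u=Vu-\Big(\int u\di m\Big)x^*.$$
Then $\norm V\le1$. Since $cV_0(h\chi_B)=\mu(B)-\delta_t(B)x^*$, we have to show that $V_0=0$. The inclusion $H_w\otimes E\subset A_c^v(H)$ implies that $V_0$ vanishes on $X=hH_w$. This settles case $(iii)$.

\smallskip
{\tt Step 1:} The constant $1$ lies in the closure of $X$ in $L^1(m)$. Hence $V_01=0$.
\smallskip

Choose $a_k\in B_{H_w}$ with $a_k(t)\to c$. Then $\int\abs{1-ha_k}^2\di m\le2-\frac2c\Re a_k(t)\to0$.

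\smallskip
{\tt Step 2:} $\Re X$ is dense in the real space $L^1(m)$. This settles case $(i)$.
\smallskip

We use the argument of Douglas \cite{douglas}. If the claim fails, there is a nonzero real $w\in L^\infty(m)$ with $\abs w\le1$ which annihilates $\Re X$. As $X$ is linear over $\ef$, the function $w$ annihilates $X$, and $\int w\di m=0$ by Step 1. Then $(1+w)\delta_t$ has norm $c$ and is a second boundary measure in $M_t(H)$, a contradiction.

\smallskip
{\tt Step 3:} In case $(ii)$ the operator $V_0$ vanishes on $\Re X$, and so $V_0=0$.
\smallskip

Let $u\in X$ and $y^*=V_0(\Re u)=\frac12V_0\ov u$. As $u$ is bounded, the function
$$v_\zeta=1+\Re(\zeta u)-\int\Re(\zeta u)\di m$$
is nonnegative for all small $\zeta\in\ce$, and its integral is $1$. By Step 1 we have $Vv_\zeta=x^*+\ov\zeta y^*$. Thus $\|x^*+\ov\zeta y^*\|\le1$ for all small $\zeta$, which forces $y^*=0$.
\end{proof}

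Combining Proposition~\ref{P:balanced} with Theorem~\ref{T:csc}, we get a description of condition $(4)$ with no assumption on $H$.

\begin{cor}\label{C:four}
Let $E$ be real, or complex with $E^*$ complex strictly convex. Then the following are equivalent.
\begin{enumerate}[$(a)$]
\item $H$ is balanced and vector simplicial.
\item $H$ is balanced and $A_c^v(H)$ is vector simplicial.
\item $H$ is weakly simplicial and $A_c^v(H)=A_c^w(H)$.
\item $H$ is weakly simplicial and $H_w\otimes E\subset A_c^v(H)$.
\end{enumerate}
\end{cor}

For every other $E$ both $(d)\Rightarrow(c)$ and $(c)\Rightarrow(a)$ fail, by the next example and by Example~\ref{E:limit}$(c)$.

\begin{example2}\label{E:disc}
Let $E$ be complex and let $H$ consist of the continuous $E$-valued functions on the closed unit disc which are holomorphic in its interior. Then $H_w$ is the disc algebra. It is simplicial, $\delta_0$ is the normalized arc length, and $H_w$ is not dense in $L^1(\delta_0)$. Since $H\supset H_w\otimes E$, the space $H$ is vector simplicial if and only if $E^*$ is complex strictly convex. As $H$ contains constants, the same criterion applies to $(4)$, by Corollary~\ref{C:continuous} below.
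\end{example2}

\section{Ordering of measures and sweeping to the boundary}\label{s:order}

As in \cite{batty} and \cite[Section 10]{KS}, we compare positive measures on $Z$. Our cone is different, since it is generated by the vector representing measures, and the resulting preorder allows loss of mass. For $z\in Z$ put
$$P_z=\{\rho\in M_+(Z)\setsep\norm\rho=n(z),\ T^*\rho|_H=\Phi(z)\}.$$
By (F5) we have $T^*(P_z)=M_z(H)$. Let
$$\es=\Big\{p\in C(Z,\er)\setsep p(z)\le\int p\di\rho\text{ for all }z\in Z,\ \rho\in P_z\Big\}.$$
This convex cone is closed under finite maxima. It contains $-1$ and $\Re T\f$ for every $\f\in A_c^v(H)$. For $\lambda,\lambda'\in M_+(Z)$ we write $\lambda\preceq\lambda'$ if $\int p\di\lambda\le\int p\di\lambda'$ for all $p\in\es$. This is a weak$^*$ closed preorder, $\ep_z\preceq\rho$ for $\rho\in P_z$, and
\begin{equation}\label{eq:order}
\lambda\preceq\lambda'\ \Longrightarrow\ \norm{\lambda'}\le\norm\lambda\ \text{ and }\ T^*\lambda-T^*\lambda'\in A_c^v(H)^\perp.
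\end{equation}
In particular, the set $R=\{(z,\rho)\in Z\times M_+(Z)\setsep\ep_z\preceq\rho\}$ is compact. For $g\in C(Z,\er)$ put
$$\widehat g=\inf\{q\in-\es\setsep q\ge g\}.$$
The family on the right is downward directed, $\widehat g$ is upper semicontinuous, and $g\le\widehat g\le\norm g$.

The following lemma adapts two classical arguments, the second of which belongs to Cartier's theorem on dilations (cf.\ \cite[Sections 10 and 15]{phelps-book}).

\begin{lemma}\label{L:order}
Let $\lambda\in M_+(Z)$.
\begin{enumerate}[$(a)$]
\item $\int\widehat g\di\lambda=\max\{\int g\di\lambda'\setsep\lambda\preceq\lambda'\}$ for each $g\in C(Z,\er)$.
\item If $\lambda\preceq\lambda'$, there is $\Lambda\in M_+(R)$ with first marginal $\lambda$ such that $\int u\di\lambda'=\int(\int u\di\rho)\di\Lambda(z,\rho)$ for all bounded universally measurable $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
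$(a)$: Monotone convergence for nets gives $\int\widehat g\di\lambda=\inf\{\int q\di\lambda\setsep q\in-\es,\ q\ge g\}$. Hence $\int g\di\lambda'\le\int\widehat g\di\lambda$ whenever $\lambda\preceq\lambda'$. The functional $u\mapsto\int\widehat u\di\lambda$ is sublinear, so it dominates a linear functional $\lambda'$ which agrees with it at $g$. Since $\widehat u\le0$ for $u\le0$, the functional $\lambda'$ is a positive measure. Since $\widehat q=q$ for $q\in-\es$, we get $\lambda\preceq\lambda'$.

$(b)$: We may assume that $\norm\lambda=1$. For $u,g\in C(Z,\er)$ assertion $(a)$ yields
$$\int u\di\lambda+\int g\di\lambda'\le\int(u+\widehat g)\di\lambda\le\sup_Z(u+\widehat g)=\max_{(z,\rho)\in R}\Big(u(z)+\int g\di\rho\Big).$$
By the separation theorem, $(\lambda,\lambda')$ lies in the closed convex hull of the compact set $\{(\ep_z,\rho)\setsep(z,\rho)\in R\}$. So it is the barycenter of a probability on this set. This gives $\Lambda$ and the formula for continuous functions, which extends as explained in Section~\ref{s:prel}.
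\end{proof}

We call $\lambda\in M_+(Z)$ \emph{swept} if it is carried by $\{z\in Z\setsep n(z)=1\}$ and $\pi_1(\lambda)$ is $H$-boundary. In this case $T^*\lambda$ is $H$-boundary by (F5).

\begin{thm}\label{T:sweep}
For each $\lambda\in M_+(Z)$ there is a swept measure $\lambda'$ with $\lambda\preceq\lambda'$.
\end{thm}

\begin{proof}
Let $Q$ be the set of measures of least norm in the compact set $\{\lambda'\setsep\lambda\preceq\lambda'\}$.

\smallskip
{\tt Step 1:} Each $\lambda_1\in Q$ is carried by $\{n=1\}$.
\smallskip

Take $g=-1$. As $P_z\ne\emptyset$, Lemma~\ref{L:order}$(a)$ gives $\widehat g\ge-n$. It also gives $\int\widehat g\di\lambda_1=-\norm{\lambda_1}$. So $\int n\di\lambda_1\ge\norm{\lambda_1}$, while $n\le1$.

\smallskip
{\tt Step 2:} Given $\lambda_1\in Q$, there is $\lambda_2\in M_+(Z)$ such that $\pi_1(\lambda_2)$ is boundary and $\Phi(\lambda_1)\prec\Phi(\lambda_2)$ on $B_{H^*}$.
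\smallskip

Let $\nu$ be a maximal measure on $B_{H_s^*}$ with $\phi_{H_s}(\lambda_1)\prec\nu$. By (F6) it is the image of some $\Lambda\in M_+(S_\ef\times Z)$ under $(\alpha,z)\mapsto\alpha\phi_{H_s}(z)$. Let $\lambda_2$ be the image of $\Lambda$ under $(\alpha,t,x^*)\mapsto(t,\alpha x^*)$. By (F6) and (F4), the measure $\pi_1(\lambda_2)$ is boundary. The continuous affine map $\psi\mapsto\psi\circ T|_H$ from $B_{H_s^*}$ to $B_{H^*}$ preserves the Choquet order. It sends $\phi_{H_s}(\lambda_1)$ to $\Phi(\lambda_1)$ and $\nu$ to $\Phi(\lambda_2)$.

\smallskip
{\tt Step 3:} $\lambda_1\preceq\lambda_2$.
\smallskip

Fix $q\in-\es$. The map $\rho\mapsto T^*\rho|_H$ is a continuous affine surjection of $M_1(Z)$ onto $B_{H^*}$. Hence
$$\widetilde q(\varphi)=\max\Big\{\int q\di\rho\setsep\rho\in M_1(Z),\ T^*\rho|_H=\varphi\Big\},\quad\varphi\in B_{H^*},$$
is a bounded concave upper semicontinuous function with $\widetilde q\circ\Phi\ge q$. If $n(z)=1$, the maximum defining $\widetilde q(\Phi(z))$ is taken over $P_z$, so $\widetilde q(\Phi(z))=q(z)$. By Steps 1 and 2,
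$$\int q\di\lambda_2\le\int\widetilde q\di\Phi(\lambda_2)\le\int\widetilde q\di\Phi(\lambda_1)=\int q\di\lambda_1.$$

Now $\lambda_2\in Q$ by \eqref{eq:order}, so $\lambda_2$ is swept by Steps 1 and 2.
\end{proof}

\begin{cor}\label{C:represent}
Every continuous functional on $A_c^v(H)$ is represented by an $H$-boundary measure of the same norm.
\end{cor}

\begin{proof}
By the Hahn--Banach theorem and (F5) the functional is the restriction of $T^*\lambda$ for some $\lambda\in M_+(Z)$ of the same norm. Apply Theorem~\ref{T:sweep} and \eqref{eq:order}.
\end{proof}

This is stronger than (F1) for $A_c^v(H)$, whose Choquet boundary can be strictly larger than that of $H$ \cite[Example 7.10]{KS}.

We say that $H$ is \emph{stable} if
$$\norm{T^*\rho}\le n(z)\quad\text{whenever }z\in Z,\ \ep_z\preceq\rho\text{ and }\rho\text{ is swept}.$$
By \eqref{eq:order} this means that every such $T^*\rho$ belongs to $M_z(H)$. A description by sequences is given in Proposition~\ref{P:seq}.

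\begin{obs}\label{O:cont}
If $n$ is continuous on $Z$, then $H$ is stable. In particular, the scalar space $H_w$ is stable whenever $n_w$ is continuous.
\end{obs}

\begin{proof}
For $\rho\in P_z$ we have $\int n\di\rho\le\norm\rho=n(z)$, so $-n\in\es$. If $\rho$ is swept and $\ep_z\preceq\rho$, it follows that $\norm{T^*\rho}\le\norm\rho=\int n\di\rho\le n(z)$. For $H_w$ the role of $n$ is played by $(t,\alpha)\mapsto\abs\alpha n_w(t)$.
\end{proof}

\section{Boundary measures annihilating $A_c^v(H)$}\label{s:annih}

We now characterize condition $(5)$ for all spaces, balanced or not. Put
$$K_0=\{t\in K\setsep\phi(t)=\alpha\phi(s)\text{ for some }s\in K,\ \alpha\in S_\ef\setminus\{1\}\}.$$
This is an $F_\sigma$ set. It is empty if $1\in H_w$. More precisely, it is empty exactly when the mapping $\theta_H$ of \cite[Section 3]{KS} is one-to-one. Recall that a bounded function on a compact convex set is \emph{strongly affine} if it is universally measurable and its integral with respect to each Radon probability equals its value at the barycenter. If $H$ is vector simplicial, we put
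$$D\f(z)=\int\f\di\Delta(z),\qquad z\in Z,\ \f\in C(K,E).$$

\begin{thm}\label{T:five}
Condition $(5)$ holds if and only if $H$ is vector simplicial and has the following properties.
\begin{enumerate}[$(i)$]
\item $H$ is stable.
\item Every boundary measure vanishes on $K_0$.
\item If $\lambda\in M_+(Z)$ and $\pi_1(\lambda)$ is boundary, then $n(t,x^*)=\norm{x^*}$ $\lambda$-almost everywhere.
\item $D\f(t,\cdot)$ is strongly affine on $B_{E^*}$ for all $t\in K$ and $\f\in C(K,E)$.
\end{enumerate}
\end{thm}

Three lemmata prepare the proof. The first one is a substitute, valid almost everywhere, for the equality $M_t(H)=\{\ep_t\}$.

\begin{lemma}\label{L:local}
Let $\sigma\in M_+(K)$ be a boundary measure with $\sigma(K_0)=0$ and let $u$ be a continuous map from $K$ to a Banach space. Then, for $\sigma$-almost all $t$, every $\tau\in M_t(H)$ is carried by $\{s\in K\setsep u(s)=u(t)\}$.
\end{lemma}

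\begin{proof}
Let $v\in C(K,\er)$. For $\psi\in S_\ef\phi(K)$ put
$$g(\psi)=\max\{v(s)\setsep s\in K,\ \psi\in S_\ef\phi(s)\},$$
and put $g=\min v$ on the rest of $B_{H_w^*}$. Then $g$ is upper semicontinuous, and $g(\phi(t))=v(t)$ for $t\notin K_0$. Let $g^*$ be the infimum of all continuous affine majorants of $g$. Apply Mokobodzki's test \cite[Proposition I.4.5]{alfsen} to the continuous majorants of $g$ and pass to the infimum. We obtain $g^*=g$ $\phi(\sigma)$-almost everywhere.

Let $n_w(t)=1$ and $\tau=h\abs\tau\in M_t(H)$, where $\abs h=1$. The image of $\abs\tau$ under $s\mapsto h(s)\phi(s)$ is a probability with barycenter $\phi(t)$, and $g(h(s)\phi(s))\ge v(s)$. Hence $\int v\di\abs\tau\le g^*(\phi(t))$. So, for $\sigma$-almost all $t$,
$$\int v\di\abs\tau\le v(t)\quad\text{for all }\tau\in M_t(H).$$
Use this for $v=\norm{u(\cdot)-y}$, where $y$ runs through a countable dense subset of $u(K)$. Letting $y\to u(t)$, we get $\int\norm{u(s)-u(t)}\di\abs\tau(s)=0$.
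\end{proof}

\begin{lemma}\label{L:rigid}
Let $H$ be vector simplicial with property $(ii)$. Let $\f\in C(K,E)$ and $g=\Re T\f$. Then $\widehat g=g$ almost everywhere with respect to every swept measure.
\end{lemma}

\begin{proof}
Let $\lambda$ be swept and $\sigma=\pi_1(\lambda)$. The open sets $\{a\ne0\}$, $a\in H_w$, cover $K\setminus K_0$, so countably many of them cover $\sigma$-almost all of $K$. Apply Lemma~\ref{L:local} to $\f$ and to these countably many functions. We see that $\lambda$-almost every $z=(t,x^*)$ satisfies $n(z)=1$ and admits $a\in H_w$ with $a(t)\ne0$ such that all measures in $M_t(H)$ are carried by
$$Y=\{s\in K\setsep\f(s)=\f(t),\ a(s)=a(t)\}.$$
Fix such a point $z$. Note that $\norm{x^*}=n_w(t)=1$. Let $\ep_z\preceq\rho$ and $\mu=T^*\rho$. Then $\mu\in M_{t,x^*}(H)$ by \eqref{eq:order}. By Lemma~\ref{L:point}$(c)$ the measure $\mu$ agrees with $\ep_t\otimes x^*$ on $H_w\otimes E$, and by Lemma~\ref{L:point}$(b)$ it is carried by $Y$. Integrating the functions $a\cdot x$, $x\in E$, we find $\mu(K)=x^*$. Consequently $\int\f\di\mu=x^*(\f(t))$, and so $\int g\di\rho=g(z)$. Lemma~\ref{L:order}$(a)$ now gives $\widehat g(z)=g(z)$.
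\end{proof}

\begin{lemma}\label{L:dilation}
Let $H$ be vector simplicial with properties $(i)$ and $(ii)$, and let $\f\in C(K,E)$. Then $D\f$ is universally measurable and
$$\int D\f\di\lambda=\int\f\di T^*\lambda'\quad\text{whenever }\lambda\preceq\lambda'\text{ and }\lambda'\text{ is swept}.$$
\end{lemma}

\begin{proof}
Let $\lambda\in M_+(Z)$, let $\lambda'\succeq\lambda$ be swept (such a measure exists by Theorem~\ref{T:sweep}), and take $\Lambda$ from Lemma~\ref{L:order}$(b)$. Let $G$ consist of the functions $\Re T(\beta\f)$, $\beta\in\{\pm1,\pm i\}\cap\ef$. By Lemma~\ref{L:rigid}, $\Lambda$-almost every $(z,\rho)$ satisfies $\int\widehat g\di\rho=\int g\di\rho$ for all $g\in G$.

Fix such a pair and a swept measure $\rho'\succeq\rho$. Lemma~\ref{L:order}$(a)$ gives $\int g\di\rho'\le\int g\di\rho$ for $g\in G$, hence $\int T\f\di\rho'=\int T\f\di\rho$. Since $\ep_z\preceq\rho'$, stability and vector simpliciality imply $T^*\rho'=\Delta(z)$. Therefore
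\begin{equation}\label{eq:ae}
D\f(z)=\int T\f\di\rho\quad\text{for $\Lambda$-almost all }(z,\rho).
\end{equation}
Let $R'\subset R$ be a compact set on which \eqref{eq:ae} holds, and let $Z'$ be its projection to $Z$. The right-hand side of \eqref{eq:ae} is continuous and the projection $R'\to Z'$ is a quotient map, so $D\f|_{Z'}$ is continuous. Moreover, $\lambda(Z\setminus Z')\le\Lambda(R\setminus R')$, which can be made arbitrarily small. Thus $D\f$ is $\lambda$-measurable. The formula follows by integrating \eqref{eq:ae}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:five}]
Assume first that $H$ is vector simplicial and has properties $(i)$--$(iv)$.

\smallskip
{\tt Step 1:} If $\lambda\in M_+(Z)$ and $T^*\lambda=0$, then $\int D\f\di\lambda=0$ for all $\f\in C(K,E)$.
\smallskip

Consider the compact convex set $Q=\{\lambda\in M_1(Z)\setsep T^*\lambda=0\}$. By (F5) the equality $T^*\lambda=0$ passes to the restrictions of $\lambda$ to the sets $B\times B_{E^*}$, $B\subset K$ Borel. Hence all extreme points of $Q$ lie in the closed set $Q_0$ of those $\rho\in Q$ for which $\pi_1(\rho)$ is a Dirac measure. Each $\rho\in Q_0$ is of the form $\ep_t\times\rho_0$, where $\rho_0$ has barycenter $0$. So $\int D\f\di\rho=D\f(t,0)=0$ by $(iv)$. By the Krein--Milman theorem each $\lambda\in Q$ is the barycenter of a probability on $Q_0$. The claim follows, since $D\f$ is bounded and universally measurable.

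\smallskip
{\tt Step 2:} There is a linear operator $D$ on $M(K,E^*)$ such that
\begin{equation}\label{eq:D}
D(T^*\lambda)=T^*\lambda'\quad\text{whenever }\lambda\preceq\lambda'\text{ and }\lambda'\text{ is swept}.
\end{equation}

For $\alpha\in S_\ef$, replacing $\lambda$ by its image under $(t,x^*)\mapsto(t,\alpha x^*)$ multiplies both $T^*\lambda$ and $\int D\f\di\lambda$ by $\alpha$, because $\Delta(t,\alpha x^*)=\alpha\Delta(t,x^*)$. Both quantities are additive and positively homogeneous in $\lambda$. Using $\alpha=-1$ and Step 1, we see that $\int D\f\di\lambda$ depends only on $T^*\lambda$, and the dependence is linear. The claim now follows from (F5), Theorem~\ref{T:sweep} and Lemma~\ref{L:dilation}.

\smallskip
{\tt Step 3:} $A_c^v(H)^\perp\subset\ker D$.
\smallskip

The set
$$C=\{T^*\lambda-T^*\lambda'\setsep\lambda\preceq\lambda',\ \norm\lambda\le1\}$$
is weak$^*$ compact. A swept measure above $\lambda'$ is also above $\lambda$, so $C\subset\ker D$ by \eqref{eq:D}. Conversely, let $D\mu=0$ and $\norm\mu\le1$. Write $\mu=T^*\lambda$ with $\norm\lambda\le1$ and take a swept $\lambda'\succeq\lambda$. Then $T^*\lambda'=0$, so $\mu\in C$. Thus $\ker D$ and $C$ have the same intersection with the unit ball. By the Krein--\v{S}mulian theorem $\ker D$ is weak$^*$ closed.

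The set $C$ contains all measures $\ep_t\otimes x^*-\mu$ with $(t,x^*)\in Z$ and $\mu\in M_{t,x^*}(H)$. By the bipolar theorem their weak$^*$ closed span is $A_c^v(H)^\perp$.

\smallskip
{\tt Step 4:} Condition $(5)$ holds.
\smallskip

Let $\mu$ be a boundary measure and take $\lambda$ as in (F5). By $(iii)$ the measure $\lambda$ is swept, so $D\mu=\mu$. If $\mu$ annihilates $A_c^v(H)$, Step 3 gives $\mu=0$.

\medskip
Now assume $(5)$. Then $H$ is vector simplicial, and we verify the four properties.

$(i)$: If $\rho\succeq\ep_z$ is swept, then $T^*\rho-\Delta(z)$ is a boundary measure annihilating $A_c^v(H)$, by \eqref{eq:order}. So $\norm{T^*\rho}=\norm{\Delta(z)}=n(z)$.

$(ii)$: Suppose that this fails. Then, for some $\eta>0$, the compact set
$$\{(t,\alpha,s)\in K\times S_\ef\times K\setsep\phi(t)=\alpha\phi(s),\ \Re\alpha\le1-\eta\}$$
carries a probability $\Lambda$ whose first marginal $\sigma$ is boundary. By (F6) its third marginal is boundary too. Hence so is the measure $\sigma'$ given by $\int u\di\sigma'=\int\alpha u(s)\di\Lambda$. Moreover, $\sigma'\ne\sigma$, as $\Re\sigma'(K)\le1-\eta$. If $\phi(t)=\alpha\phi(s)$, then $M_{t,x^*}(H)=\alpha M_{s,x^*}(H)$ for all $x^*$, so $\f(t)=\alpha\f(s)$ for $\f\in A_c^v(H)$. Thus $(\sigma-\sigma')\otimes x^*$ annihilates $A_c^v(H)$ for every $x^*$, contrary to $(5)$.

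$(iii)$: By $(5)$ and Corollary~\ref{C:represent} we have $\|\mu|_{A_c^v(H)}\|=\norm\mu$ for each boundary measure $\mu$. Let $\sigma=\pi_1(\lambda)$ be boundary and let $x\in B_E$. We claim that the constant function $x$ lies in the closure of $B_{A_c^v(H)}$ for the seminorm $\int\norm{\f(t)}\di\sigma(t)$. Otherwise the separation theorem gives $\mu\in M(K,E^*)$ with $\abs\mu\le\sigma$ and
$$\Re\mu(K)(x)>\|\mu|_{A_c^v(H)}\|=\norm\mu,$$
which is impossible. So there are $\g_k\in B_{A_c^v(H)}$ converging to $x$ $\sigma$-almost everywhere. Since $\abs{x^*(\g_k(t))}\le n(t,x^*)$, we get $\abs{x^*(x)}\le n(t,x^*)$ $\lambda$-almost everywhere. Hence $\int\max_{x\in F}\abs{x^*(x)}\di\lambda\le\int n\di\lambda$ for each finite $F\subset B_E$. Monotone convergence for nets gives $\int\norm{x^*}\di\lambda\le\int n\di\lambda$, which proves $(iii)$.

$(iv)$: Let $\rho\in M_1(B_{E^*})$ have barycenter $x^*$ and let $\lambda'\succeq\ep_t\times\rho$ be swept. By \eqref{eq:order} and $(5)$ we have $T^*\lambda'=\Delta(t,x^*)$. Since $(i)$ and $(ii)$ are already known, Lemma~\ref{L:dilation} shows that $D\f(t,\cdot)$ is $\rho$-measurable with integral $D\f(t,x^*)$.
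\end{proof}

\begin{remark}\label{R:auto}
Let $H$ be vector simplicial.

$(a)$ If $H$ is balanced, then $(iii)$ and $(iv)$ hold automatically. Indeed, $n_w=1$ almost everywhere for boundary measures, and $\Delta(t,x^*)=\delta_t\otimes x^*$.

$(b)$ If $K$ is metrizable, then $(iii)$ says that $n(t,x^*)=\norm{x^*}$ for all $t\in\Ch_HK$ and $x^*\in E^*$, and it implies $(ii)$. Indeed, let $t\in\Ch_HK$ and $\phi(t)=\alpha\phi(s)$ with $\alpha\in S_\ef\setminus\{1\}$. Then, for $x^*\neq0$, the measures $\ep_t\otimes x^*$ and $\alpha\ep_s\otimes x^*$ would be distinct boundary elements of $M_{t,x^*}(H)$.
\end{remark}

\section{Simpliciality of general function spaces}\label{s:main}

We call $H_w$ \emph{regular} if it is stable (as a scalar space) and all boundary measures vanish on $K_0$. By Observation~\ref{O:cont}, $H_w$ is regular if $n_w$ is continuous and $K_0=\emptyset$, in particular if $1\in H_w$. We can now state the general form of Theorem~\ref{T:KS}.

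\begin{thm}\label{T:main}
For any nonzero subspace $H\subset C(K,E)$ separating points, the following are equivalent.
\begin{enumerate}[$(a)$]
\item All of conditions $(1)$--$(5)$ hold.
\item At least one of conditions $(1)$--$(5)$ holds, $H$ is balanced and $H_w$ is regular.
\end{enumerate}
\end{thm}

The proof uses the following extension of a part of \cite[Corollary 9.3]{KS}.

\begin{lemma}\label{L:weak}
The following are equivalent.
\begin{enumerate}[$(a)$]
\item $H$ is weakly simplicial and $H_w$ is regular.
\item No nonzero boundary measure in $M(K)$ annihilates $A_c(H_w)$.
\item No nonzero boundary measure in $M(K,E^*)$ annihilates $A_c^w(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scalar spaces are balanced, so $(a)\Leftrightarrow(b)$ follows from Theorem~\ref{T:five} and Remark~\ref{R:auto}$(a)$ applied to $H_w$. For $(b)\Leftrightarrow(c)$ we use (F2). If a boundary measure $\mu$ annihilates $A_c^w(H)$, then each $\mu_x$ is a boundary measure annihilating $A_c(H_w)$. If a boundary measure $\sigma$ annihilates $A_c(H_w)$, then each $\sigma\otimes x^*$ is a boundary measure annihilating $A_c^w(H)$.
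\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
$(a)\Rightarrow(b)$: By $(4)$ and Proposition~\ref{P:balanced}, $H$ is balanced. By $(4)$, $(5)$ and Lemma~\ref{L:weak}, $H_w$ is regular.

$(b)\Rightarrow(a)$: By Proposition~\ref{P:balanced} each of the five conditions implies $(4)$. Lemma~\ref{L:weak} then gives $(5)$, and the remaining conditions follow from Proposition~\ref{P:balanced}.
\end{proof}

\begin{cor}\label{C:continuous}
Let $H$ be balanced and let $n_w$ be continuous. If $K$ is metrizable or $K_0=\emptyset$, then conditions $(1)$--$(5)$ are equivalent.
\end{cor}

\begin{proof}
Suppose that one of the conditions holds. Then $H_w$ is simplicial by Proposition~\ref{P:balanced}. It is regular by Observation~\ref{O:cont} and, in the metrizable case, by Remark~\ref{R:auto} applied to $H_w$.
\end{proof}

If $H$ contains constants, then it is balanced, $n_w=1$ and $K_0=\emptyset$, so we recover Theorem~\ref{T:KS}. For metrizable $K$ it suffices, for instance, that $\{\h(t)\setsep\h\in B_H\}$ be dense in $B_E$ for every $t$.

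A space which is not balanced never satisfies $(4)$. The next theorem provides a replacement, in terms of the unique extension property studied by Phelps \cite{phelps-U}. It also covers functional vector simpliciality of $H$ itself, on which Theorem~\ref{T:KS} is silent.

\begin{thm}\label{T:some}
Suppose that $H$ contains a nonzero constant function. More generally, suppose that $H_w$ is regular and that for each $t\in K$ there is $x^*\in S_{E^*}$ with $n(t,x^*)=n_w(t)$.
\begin{enumerate}[$(a)$]
\item $H$ is vector simplicial if and only if it is weakly simplicial and each $\Phi(t,x^*)$ has a unique norm-preserving extension to $A_c^w(H)$.
\item $H$ is functionally vector simplicial if and only if it is weakly simplicial and each $\varphi\in H^*$ has a unique norm-preserving extension to $A_c^w(H)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $H$ contains a constant $x\in S_E$, then $1\in H_w$ and any $x^*\in S_{E^*}$ norming $x$ has the required property. So we work under the general assumption. By Lemma~\ref{L:point}$(c)$ vector simpliciality implies weak simpliciality, hence we may suppose that $H$ is weakly simplicial. By Lemma~\ref{L:weak}, (F1) and (F2), restriction is an isometry of the space of boundary measures in $M(K,E^*)$ onto $A_c^w(H)^*$. It maps the boundary measures in $M_\varphi(H)$ bijectively onto the norm-preserving extensions of $\varphi$.
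\end{proof}

On a metrizable compact space, regularity can be tested without the preorder $\preceq$.

\begin{prop}\label{P:seq}
Let $K$ be metrizable and $H$ weakly simplicial. Then $t\mapsto\delta_t$ is a Borel map, so the weak$^*$ integral $D\sigma=\int\delta_s\di\sigma(s)$ exists for each $\sigma\in M(K)$. The space $H_w$ is regular if and only if
$$\norm{D\sigma}\le n_w(t)\quad\text{whenever }t_k\to t\text{ in $K$ and }\delta_{t_k}\to\sigma\text{ weak}^*.$$
\end{prop}

\begin{proof}
The function $\sigma\mapsto\abs\sigma(B)$ on $B_{M(K)}$ is lower semicontinuous for open $B$, hence Borel for Borel $B$. So the conditions $\sigma|_{H_w}=\phi(t)$, $\norm\sigma=n_w(t)$ and $\abs\sigma(K\setminus\Ch_HK)=0$ define a Borel subset of $K\times B_{M(K)}$. This set is the graph of $t\mapsto\delta_t$, so the map is Borel \cite[Theorem 14.12]{kechris}. The formula $\int u\di D\sigma=\int(\int u\di\delta_s)\di\sigma(s)$ extends to bounded Borel $u$. Hence $D\sigma$ is boundary, $\norm{D\sigma}\le\norm\sigma$, and $D\sigma$ agrees with $\sigma$ on $A_c(H_w)$. Further, $D\sigma=\sigma$ for boundary $\sigma$.

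Let $t_k\to t$ and $\delta_{t_k}\to\sigma$. Then $D\sigma-\delta_t$ is a boundary measure annihilating $A_c(H_w)$. If $H_w$ is regular, Lemma~\ref{L:weak} gives $D\sigma=\delta_t$, and the inequality holds.

Conversely, the inequality implies $D\sigma\in M_t(H)$ and so $D\sigma=\delta_t=D\ep_t$. Thus the weak$^*$ closure $F$ of $\{\alpha(\ep_t-\delta_t)\setsep\alpha\in S_\ef,\ t\in K\}$ lies in $\ker D$. For bounded Borel $u$, the function $\sigma\mapsto\int u\di\sigma$ is strongly affine on balls of $M(K)$, by dominated convergence. So the closed convex hull $C$ of $F$ lies in $\ker D$ as well. If $\norm\sigma\le1$, then $\sigma-D\sigma=\int(\ep_s-\delta_s)\di\sigma(s)\in C$. Hence $\ker D$ and $C$ have the same intersection with the unit ball, and $\ker D$ is weak$^*$ closed. If $\tau\in M_t(H)$, then $D\tau=\delta_t$, so $\ep_t-\tau\in\ker D$. Consequently $A_c(H_w)^\perp\subset\ker D$, and Lemma~\ref{L:weak}$(b)$ holds.
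\end{proof}

\section{Examples}\label{s:ex}

The first example shows that Corollary~\ref{C:continuous} fails as soon as $n_w$ has one arbitrarily small jump. It relies on a relation which survives only in the limit, a device used in \cite[Example 7.14]{KS}. That the scalar versions of simpliciality differ without constants is known from \cite{KS-scalar}.

\begin{example}\label{E:limit}
Let $r\in(0,1)$. In each of the following cases there are a countable compact space $K$ and a balanced space $H\subset C(K,E)$ satisfying $(4)$, with $K_0=\emptyset$ and with $n_w=1$ except at one point, where $n_w=r$.
\begin{enumerate}[$(a)$]
\item $E$ is arbitrary, $(2)$ holds and $(3)$ fails.
\item $E=\er$, $(3)$ holds and $(5)$ fails.
\item $E$ is any complex space whose dual is not complex strictly convex, and $(1)$ fails.
\end{enumerate}
\end{example}

\begin{proof}
Let $m\ge3$ and $c_1,\dots,c_m\in\ef$ with $\abs{c_j}=\frac1m$. Let $\ov\en=\en\cup\{\infty\}$ and $K=(\{0,\dots,m\}\times\ov\en)\cup\{b\}$, where $b$ is isolated. Let $H$ consist of all $\f\in C(K,E)$ with
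\begin{equation}\label{eq:rel}
\f(0,k)=r\f(b)+(1-r)\sum_{j=1}^mc_j\f(j,k)\quad(k\in\en),\qquad\f(0,\infty)=r\f(b).
\end{equation}
Then $H_w$ is the scalar space given by the same relations and $H\supset H_w\otimes E$, so $H$ is balanced.

Put $P=K\setminus(\{0\}\times\ov\en)$ and $\gamma=\sum_jc_j\ep_{(j,\infty)}$. By continuity $\gamma$ annihilates $H_w$, and restriction to $P$ identifies $H_w$ isometrically with $\ker\gamma\subset C(P)$. Every point of $P$ is a peak point. For an isolated point, extend its characteristic function from $P$. For $(j,\infty)$, take $f(b)=0$, $f(j,k)=1-\frac1k$ and $f(l,k)=-\frac{c_j}{(m-1)c_l}f(j,k)$ for $l\ne0,j$. Together with \eqref{eq:rel} this shows that $\Ch_HK=P$.

Let $\delta_t=\ep_t$ for $t\in P$. For the other points let $\delta_t$ be the measure given by the right-hand side of \eqref{eq:rel}. The boundary measures which agree with $\ep_t$ on $H_w$ are $\delta_t+\zeta\gamma$, $\zeta\in\ef$. As $\delta_t$ charges at most one point $(j,\infty)$,
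$$\norm{\delta_t+\zeta\gamma}\ge\norm{\delta_t}+(1-\tfrac2m)\abs\zeta.$$
So $\delta_t$ is the only boundary measure in $M_t(H)$, and $n_w(t)=\norm{\delta_t}$ has the stated values. Since $\delta_t=\alpha\delta_s$ with $\abs\alpha=1$ only if $s=t$ and $\alpha=1$, the space $H$ separates points and $K_0=\emptyset$. The relations \eqref{eq:rel} come from representing measures, so $H\subset A_c^v(H)\subset A_c^w(H)=H$ and $(4)$ holds. No nonzero multiple of $\gamma$ is absolutely continuous with respect to $\delta_t$, so $H_w$ is dense in $L^1(\abs{\delta_t})$. Thus $(1)$ and $(2)$ hold by Theorem~\ref{T:csc}. The measures $\gamma\otimes x^*$ show that $(5)$ fails.

$(a)$: Take $m=4$, $(c_j)=\frac14(1,1,-1,-1)$ and $x^*\in S_{E^*}$. The boundary measures $\frac12(\ep_{(1,\infty)}+\ep_{(2,\infty)})\otimes x^*$ and $\frac12(\ep_{(3,\infty)}+\ep_{(4,\infty)})\otimes x^*$ represent the same functional on $H$. Its norm is one, because $H_w$ contains a function equal to $1$ on $P$.

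$(b)$: Take $m=3$ and $c_j=\frac13$. For $\mu$ carried by $P$, the function $\zeta\mapsto\norm{\mu+\zeta\gamma}$ has the form $\mathrm{const}+\frac13\sum_{j=1}^3\abs{\zeta-\zeta_j}$. Its only minimizer is the median of $\zeta_1,\zeta_2,\zeta_3$.

$(c)$: Take $m=4$ and $c_j=\frac14i^j$. Add an isolated point $d$ and the relation $\f(d)=\int\f\di\delta_d$, where $\delta_d=\frac14\sum_{j=1}^4\ep_{(j,\infty)}$. For $\zeta\ne0$ we have
$$\norm{\delta_d+\zeta\gamma}=\tfrac14\sum_{j=1}^4|1+\zeta i^j|>\tfrac14\sum_{j=1}^4\Re(1+\zeta i^j)=1.$$
So the argument above still gives $(4)$ and the assertions on $K_0$ and $n_w$. But now $\gamma$ has a bounded density with respect to $\delta_d$, and $(1)$ fails by Theorem~\ref{T:csc}.
\end{proof}

The condition on $K_0$ cannot be omitted for non-metrizable $K$. Non-metrizable pathologies of this kind were found in \cite{KS-scalar}; we include a short example for completeness.

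\begin{example}\label{E:twin}
There is a simplicial scalar space with $n_w=1$ for which a boundary probability is carried by $K_0$. In particular, $(5)$ fails.
\end{example}

\begin{proof}
Let $L=[0,1]\times\{-1,0,1\}$ have the porcupine topology: the points $(s,\pm1)$ are isolated, and basic neighborhoods of $(s,0)$ are the sets $(U\times\{-1,0,1\})\setminus\{(s,1),(s,-1)\}$, where $U$ is a neighborhood of $s$. Let $K$ be the topological sum of $L$ and $[0,1]$, and let
$$H=\{f\in C(K)\setsep f(s,0)=\tfrac12(f(s,1)+f(s,-1))=-f(s)\text{ for }s\in[0,1]\}.$$
This space separates points and $n_w=1$. Fix $s$ and let $h\in H$ be given by $h(s',j)=1-\abs{s'-s}$. It shows that the representing measures of the four points over $s$ are carried by these points. It also exposes the segment $[\phi(s,-1),\phi(s,1)]$ as a face of $B_{H^*}$. Of the four points only $(s,\pm1)$ lie in $\Ch_HK$, and their evaluations are linearly independent. So $H$ is simplicial.

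If $g$ is convex and continuous on $B_{H^*}$, its upper envelope satisfies $g^*(\phi(s,0))\le\max_jg(\phi(s,j))$. A continuous function on $L$ is constant on $\{s\}\times\{-1,0,1\}$ for all but countably many $s$. By Mokobodzki's test, the Lebesgue measure on $[0,1]\times\{0\}\subset K_0$ is boundary.
\end{proof}

\begin{example2}\label{E:finite}
Let $E=(\er^2,\norm\cdot_\infty)$. In both examples below $K$ is finite and $1\in H_w$. So $n$ is continuous, and properties $(i)$ and $(ii)$ of Theorem~\ref{T:five} hold.

$(a)$ Let $K=\{0,1\}$ and $H=\{\f\setsep f_1(0)=\frac12f_1(1)\}$. Then $H_w=C(K)$ and $H$ contains the constant $(0,1)$. The annihilator of $H$ is spanned by $\gamma=(\ep_0-\frac12\ep_1)\otimes e_1^*$, and the only minimizer of $\zeta\mapsto\norm{\mu+\zeta\gamma}$ is $\zeta=-\mu(\{0\})(e_1)$. Hence $H$ is functionally vector simplicial, $\Delta(t,\cdot)$ is linear, and $\Delta(0,e_1^*)=\frac12\ep_1\otimes e_1^*$. It follows that $A_c^v(H)=H$. So $(1)$--$(3)$ and $(iv)$ hold, whereas $(4)$, $(5)$ and $(iii)$ fail.

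$(b)$ Let $K=\{0,1,2,3\}$ and
$$H=\{\f\setsep\f(0)=\tfrac12(\f(1)+\f(2)),\ f_1(1)+f_2(2)+f_1(3)=0\}.$$
Then $H_w=\{a\setsep a(0)=\frac12(a(1)+a(2))\}$ and $\Ch_HK=\{1,2,3\}$. The boundary annihilators of $H$ are the multiples of $\gamma=(\ep_1+\ep_3)\otimes e_1^*+\ep_2\otimes e_2^*$. The norm of $\mu+\zeta\gamma$ is again minimal only at a median of three numbers. So $H$ is vector simplicial, $\Delta(t,x^*)=\ep_t\otimes x^*$ for $t\ne0$, and
$$\Delta(0,(\alpha,\beta))=\tfrac12(\ep_1+\ep_2)\otimes(\alpha,\beta)-\tfrac12\operatorname{median}(\alpha,\beta,0)\,\gamma.$$
Thus $(iii)$ holds and $(iv)$ fails.
\end{example2}

\section{Overview of the results}\label{s:over}

The constants play two separate roles in Theorem~\ref{T:KS}. First, they make $H$ balanced. This property is necessary for $(4)$, and it alone yields
$$(5)\Rightarrow(3)\Rightarrow(2)\Leftrightarrow(1)\Rightarrow(4)$$
(Proposition~\ref{P:balanced}). None of the three one-sided arrows can be reversed for all balanced spaces (Example~\ref{E:limit}). For a fixed $E$, the last arrow can be reversed for all $H$ exactly when $E$ is real or $E^*$ is complex strictly convex. For such $E$ the equality in $(4)$ may be weakened to the inclusion $H_w\otimes E\subset A_c^v(H)$ (Corollary~\ref{C:four}).

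Second, the constants make $H_w$ regular, which is exactly what is needed to pass from $(4)$ to $(5)$. The two properties together give the full equivalence, and every space satisfying all five conditions has both of them (Theorem~\ref{T:main}).

Condition $(5)$ alone is characterized for all spaces by Theorem~\ref{T:five}. Each of the four properties there is needed: Examples~\ref{E:limit}$(a)$, \ref{E:twin}, \ref{E:finite}$(a)$ and \ref{E:finite}$(b)$ are vector simplicial and fail only $(i)$, $(ii)$, $(iii)$ and $(iv)$, respectively. Condition $(1)$ is characterized for all balanced spaces (Proposition~\ref{P:balanced} and Theorem~\ref{T:csc}) and for all spaces containing a nonzero constant (Theorem~\ref{T:some}). We do not give separate criteria for $(1)$, $(2)$ or $(3)$ that are valid for every $H$.

\begin{thebibliography}{99}

\bibitem{alfsen} {\sc Alfsen, E.~M.} {\em Compact convex sets and boundary integrals}. Springer, New York, 1971.

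\bibitem{batty} {\sc Batty, C. J.~K.} Vector-valued Choquet theory and transference of boundary measures. {\em Proc. London Math. Soc. (3) 60} (1990), 530--548.

\bibitem{douglas} {\sc Douglas, R.~G.} On extremal measures and subspace density. {\em Michigan Math. J. 11} (1964), 243--246.

\bibitem{effros} {\sc Effros, E.~G.} On a class of complex Banach spaces. {\em Illinois J. Math. 18} (1974), 48--59.

\bibitem{fuhr-phelps} {\sc Fuhr, R., and Phelps, R.~R.} Uniqueness of complex representing measures on the Choquet boundary. {\em J. Funct. Anal. 14} (1973), 1--27.

\bibitem{globevnik} {\sc Globevnik, J.} On complex strict and uniform convexity. {\em Proc. Amer. Math. Soc. 47} (1975), 175--178.

\bibitem{hustad} {\sc Hustad, O.} A norm preserving complex Choquet theorem. {\em Math. Scand. 29} (1971), 272--278.

\bibitem{KS-scalar} {\sc Kalenda, O. F.~K., and Spurn\'y, J.} On simpliciality of function spaces not containing constants. {\em J. Funct. Anal. 288} (2025), Paper No. 110756.

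\bibitem{KS} {\sc Kalenda, O. F.~K., and Spurn\'y, J.} Simpliciality of vector-valued function spaces. arXiv:2501.12876.

\bibitem{KS-transfer} {\sc Kalenda, O. F.~K., and Spurn\'y, J.} Transference of measures via disintegration. {\em Studia Math.}; arXiv:2405.04202.

\bibitem{kechris} {\sc Kechris, A.~S.} {\em Classical descriptive set theory}. Springer, New York, 1995.

\bibitem{lmns} {\sc Luke\v{s}, J., Mal\'y, J., Netuka, I., and Spurn\'y, J.} {\em Integral representation theory}. Walter de Gruyter, Berlin, 2010.

\bibitem{phelps-U} {\sc Phelps, R.~R.} Uniqueness of Hahn--Banach extensions and unique best approximation. {\em Trans. Amer. Math. Soc. 95} (1960), 238--255.

\bibitem{phelps-book} {\sc Phelps, R.~R.} {\em Lectures on Choquet's theorem}, second ed. Lecture Notes in Mathematics 1757, Springer, Berlin, 2001.

\bibitem{saab-aeq} {\sc Saab, P.} The Choquet integral representation in the affine vector-valued case. {\em Aequationes Math. 20} (1980), 252--262.

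\bibitem{saab-canad} {\sc Saab, P.} Integral representation by boundary vector measures. {\em Canad. Math. Bull. 25} (1982), 164--168.

\bibitem{saab-tal} {\sc Saab, P., and Talagrand, M.} A Choquet theorem for general subspaces of vector-valued functions. {\em Math. Proc. Cambridge Philos. Soc. 98} (1985), 323--326.

\bibitem{thorp-whitley} {\sc Thorp, E., and Whitley, R.} The strong maximum modulus theorem for analytic functions into a Banach space. {\em Proc. Amer. Math. Soc. 18} (1967), 640--646.

\end{thebibliography}

\end{document}
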